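\documentclass[11pt, a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LQ}[1]{\mathcal{L}(\exists^{\geq #1})}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\mk}{\operatorname{mk}}

\begin{document}
\title{Keisler's completeness theorem at singular cardinals of uncountable cofinality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an infinite cardinal $\lambda$, let $\LQ{\lambda}$ be first-order logic with the added quantifier ``there exist at least $\lambda$ many''. Keisler proved that this logic is recursively axiomatisable and countably compact when $\lambda$ is a singular strong limit cardinal. We show that the strong limit hypothesis cannot be dropped for singular cardinals of uncountable cofinality. Relative to $\mathsf{ZFC}$ alone, it is consistent that one sentence of $\LQ{\aleph_{\omega_1}}$ characterises $\langle\omega,<\rangle$, so that this logic has neither property. It is also consistent that $\LQ{\aleph_{\omega_2}}$ is countably compact but not recursively axiomatisable.
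\end{abstract}

\section{Introduction}

Mostowski \cite{mos57} introduced the logics $\LQ{\lambda}$, traditionally written $L(Q_\alpha)$ when $\lambda=\aleph_\alpha$. Vaught \cite{vau64} and Fuhrken \cite{fuh64} showed in $\mathsf{ZFC}$ that $\LQ{\aleph_1}$ is recursively axiomatisable and countably compact. The classical results for larger cardinals depend on cardinal arithmetic. For example, Chang's two-cardinal theorem \cite{cha65} gives both properties for $\lambda=\mu^+$ when $\mu^{<\mu}=\mu$. Singular cardinals were treated by Keisler \cite{kei68} in 1968:

\begin{theorem}[Keisler] \label{Th:Keisler}
If $\lambda$ is a singular strong limit cardinal, then $\LQ{\lambda}$ is recursively axiomatisable and countably compact. \qed
\end{theorem}

It is an old problem whether such hypotheses can be removed; see \cite{sch85} for a survey of the area. For singular cardinals of uncountable cofinality, the problem is the following.

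\begin{question} \label{Q:Main}
Does $\mathsf{ZFC}$ prove that $\LQ{\lambda}$ is recursively axiomatisable for every singular cardinal $\lambda$ of uncountable cofinality? Does it prove that these logics are countably compact?
\end{question}

Two results point towards a positive answer. Fuhrken \cite{fuh65} obtained countable compactness at uncountable cofinalities from a much weaker hypothesis than Keisler's (Theorem \ref{Th:Fuhrken} below). Shelah \cite[Theorem 1]{she77} showed that a large continuum is no obstacle in the related two-cardinal problem: the pair $(\aleph_\omega,\aleph_0)$ satisfies compactness and completeness when $\aleph_\omega\leq 2^{\aleph_0}$.

In the negative direction, Shelah \cite{she05} proved that the logic containing the four quantifiers $Q_1,Q_2,Q_3,Q_4$ can fail to be countably compact (see also \cite{sv06}). In 2022 this was still reported to be the best known result on the incompactness of cardinality quantifiers \cite{ken22}. It comes from a pair of cardinals that are a finite distance apart, and so it does not address Question \ref{Q:Main}.

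We answer both parts of Question \ref{Q:Main} negatively, without large cardinals. In fact, at a prescribed cofinality, Keisler's sufficient condition can also be necessary.

\begin{theorem}[Main Theorem] \label{Th:Main}
Assume $\mathsf{V=L}$. Let $\nu$ and $\Lambda$ be infinite regular cardinals with $\nu^+<\Lambda$. There is a cofinality-preserving generic extension in which the following are equivalent for every singular cardinal $\lambda$ of cofinality $\nu^+$:
\begin{itemize}
\item[(I)] $\lambda>\Lambda$;
\item[(II)] $\lambda$ is a strong limit cardinal;
\item[(III)] $\LQ{\lambda}$ is recursively axiomatisable.
\end{itemize}
Moreover, the following hold in the extension for every singular $\lambda<\Lambda$ of cofinality $\nu^+$.
\begin{itemize}
\item[(a)] If $\nu=\omega$, then a sentence of $\LQ{\lambda}$ characterises $\langle\omega,<\rangle$. Hence $\LQ{\lambda}$ is not countably compact, and its set of valid sentences is $\Pi^1_1$-hard.
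\item[(b)] If $\nu>\omega$, then $\LQ{\lambda}$ is countably compact.
\end{itemize}
\end{theorem}

The theorem does not cover cofinalities that are weakly inaccessible or successors of singular cardinals, and it gives a failure of compactness only at cofinality $\omega_1$.

Like Shelah's work on identities \cite{she71,she05}, the proof concerns colourings that omit finite patterns. It uses the fact that $\LQ{\lambda}$ can describe a linear order of cofinality $\cf(\lambda)$. We consider families of $\lambda$ colourings of the pairs from $\cf(\lambda)$, such that no two members agree on a widely spaced copy of a given finite ordered graph. For a suitable sequence of graphs, forcing allows us to choose freely which graphs can be omitted in this way.

The forcing uses Todor\v{c}evi\'{c}'s method of side conditions \cite{tod84}. Its side conditions are modelled on those in the forcing of Asper\'{o} and Mota for adding many Baumgartner clubs \cite{asp17}, where sets of indices are tagged with ordinals and the sets with lower tags are required to be small. We measure smallness with a strongly non-reflecting function in the sense of D\v{z}amonja and Shelah \cite{ds95}.

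Section \ref{Sec:Sparse} translates the problem into one about colourings. The forcing is constructed in section \ref{Sec:Forcing}, and section \ref{Sec:NotAdded} shows that it adds no unwanted colourings. The Main Theorem is deduced in section \ref{Sec:Conclusion}.

\section{Background} \label{Sec:Background}

A logic is {\bf recursively axiomatisable} if its valid sentences, in any recursive vocabulary, form a recursively enumerable set. It is {\bf countably compact} if every finitely satisfiable countable set of sentences has a model. A sentence whose vocabulary includes $<$ and a constant $o$ {\bf characterises} $\langle\omega,<\rangle$ if it has a model, and in each of its models the predecessors of $o$ have order type $\omega$.

A structure $\mathcal{M}=\langle M,<,\ldots\rangle$ is {\bf $\lambda$-like} if $<$ linearly orders $M$, $|M|=\lambda$, and every element has fewer than $\lambda$ predecessors. This is expressed by a sentence of $\LQ{\lambda}$, which we call $\mathsf{Like}$. A $\lambda$-like order has cofinality $\cf(\lambda)$.

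The next result is from \cite{fuh65}. Its hypotheses say that a product of countably many cardinals below $\lambda$ is below $\lambda$, and this extends \L o\'{s}'s theorem to $\LQ{\lambda}$ for ultraproducts indexed by $\omega$.

\begin{theorem}[Fuhrken] \label{Th:Fuhrken}
If $\cf(\lambda)>\omega$ and $\mu^{\aleph_0}<\lambda$ for all $\mu<\lambda$, then $\LQ{\lambda}$ is countably compact. \qed
\end{theorem}

The only consequences of $\mathsf{V=L}$ that we use are $\mathsf{GCH}$ and the global square principle of \cite{jen72}.

\begin{theorem}[Jensen] \label{Th:Square}
Assume $\mathsf{V=L}$. One can assign to each singular limit ordinal $\gamma$ a club $C_\gamma\subseteq\gamma$ with $\otp(C_\gamma)<\gamma$, in such a way that every limit point $\beta<\gamma$ of $C_\gamma$ is singular and satisfies $C_\beta=C_\gamma\cap\beta$. \qed
\end{theorem}

From now on, $\nu$ is an infinite regular cardinal, $\theta=\nu^+$, and $\Lambda>\theta$ is regular. We need the following standard form of strong non-reflection (compare \cite{ds95}).

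\begin{lemma} \label{Th:NonReflection}
Assume $\mathsf{V=L}$. There is a function $h:\Lambda\to\theta$ such that, for every strictly increasing sequence $\langle\alpha_\xi\mid\xi<\theta\rangle$ of elements of $\Lambda$, the set
\[
\{\delta<\theta\mid h(\textstyle\sup_{\xi<\delta}\alpha_\xi)=\delta\}
\]
contains a club.
\end{lemma}

\begin{proof}
Put $h(\beta)=\beta$ for $\beta<\theta$. Put $h(\beta)=h(\otp(C_\beta))$ if $\beta>\theta$ is a singular limit ordinal, and $h(\beta)=0$ in the remaining cases. Two increasing $\theta$-sequences with the same supremum have the same partial suprema on a club. So it is enough to find, for each $\gamma<\Lambda$ of cofinality $\theta$, one sequence with supremum $\gamma$ that satisfies the conclusion. We use induction on $\gamma$.

For $\gamma=\theta$, take $\alpha_\xi=\xi$. If $\gamma>\theta$, then $\gamma$ is singular and $\bar\gamma=\otp(C_\gamma)<\gamma$ has cofinality $\theta$. Let $\langle\bar\alpha_\xi\mid\xi<\theta\rangle$ work for $\bar\gamma$, and let $\alpha_\xi$ be the $\bar\alpha_\xi$-th element of $C_\gamma$. For every sufficiently large limit ordinal $\delta<\theta$, the ordinal $\beta=\sup_{\xi<\delta}\alpha_\xi$ is a limit point of $C_\gamma$ above $\theta$, and $\otp(C_\beta)=\sup_{\xi<\delta}\bar\alpha_\xi$. Therefore $h(\beta)=h(\sup_{\xi<\delta}\bar\alpha_\xi)$, which equals $\delta$ on a club.
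\end{proof}

\section{Sparse colourings and $\lambda$-like models} \label{Sec:Sparse}

In this section we work in $\mathsf{ZFC}$, and $\lambda$ is a singular cardinal of cofinality $\theta$. Our patterns consist of two triangles joined by a path.

\begin{definition}
For $n\geq 6$, let $H_n$ be the graph on $\{1,\ldots,n\}$ whose edges are $\{1,3\}$, $\{n-2,n\}$ and the pairs $\{i,i+1\}$ for $1\leq i<n$.
\end{definition}

\begin{lemma} \label{Th:Antichain}
Let $n,m\geq 6$. If a strictly increasing map from $\{1,\ldots,n\}$ to $\{1,\ldots,m\}$ sends the edges of $H_n$ to edges of $H_m$, then $n=m$.
\end{lemma}

\begin{proof}
The only triangles of $H_m$ are $\{1,2,3\}$ and $\{m-2,m-1,m\}$. So the map sends $3$ to $3$ and $n-2$ to $m-2$. Every edge of $H_m$ inside $\{3,\ldots,m-2\}$ joins consecutive integers, and therefore $n-5=m-5$.
\end{proof}

Let $\vec\xi=\langle\xi_1,\ldots,\xi_n\rangle$ be an increasing sequence in $\theta$, where $n\geq 6$. The {\bf edges} of $\vec\xi$ are the pairs $\{\xi_i,\xi_j\}$ such that $\{i,j\}$ is an edge of $H_n$. A set $D\subseteq\theta$ {\bf separates} $\vec\xi$ if there are $d_1,\ldots,d_n\in D$, called {\bf separators}, such that
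\[
d_1\leq\xi_1<d_2\leq\xi_2<\cdots<d_n\leq\xi_n.
\]

\begin{definition}
A {\bf $\lambda$-colouring} is a function $g:\lambda\times[\theta]^2\to\mu$ for some cardinal $\mu<\lambda$. It is {\bf $n$-sparse} if for all distinct $\alpha,\beta<\lambda$ there is an unbounded set $D\subseteq\theta$ such that every sequence of length $n$ that is separated by $D$ has an edge $e$ with $g(\alpha,e)\neq g(\beta,e)$.
\end{definition}

A sequence that is separated by the limit points of $D$ is separated by $D$. So the witness $D$ can be taken to be a club. By intersecting clubs, one witness can be chosen for $\alpha,\beta$ that works for all $n$ such that $g$ is $n$-sparse.

\begin{remark}
Suppose that a tree of height $\theta$ has fewer than $\lambda$ nodes and has distinct cofinal branches $b_\alpha$ for $\alpha<\lambda$. Let $g(\alpha,e)$ code the node of $b_\alpha$ at level $\min(e)$. Then $g$ is $n$-sparse for every $n$. Our forcing must therefore add sparse colourings without adding such a tree.
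\end{remark}

Consider the vocabulary consisting of $<$, a constant $c$, a ternary function symbol $G$ and a ternary relation symbol $R$. For $n\geq 6$, let $\varphi_n$ be a first-order sentence that says:
\begin{itemize}
\item[(i)] every value of $G$ is less than $c$;
\item[(ii)] for all $y\neq y'$, the set $\{d\mid R(y,y',d)\}$ is unbounded;
\item[(iii)] there do not exist $y\neq y'$ and $d_1\leq x_1<d_2\leq x_2<\cdots<d_n\leq x_n$ such that $R(y,y',d_i)$ for all $i$, and $G(y,x_i,x_j)=G(y',x_i,x_j)$ whenever $i<j$ and $\{i,j\}$ is an edge of $H_n$.
\end{itemize}

\begin{lemma} \label{Th:Translation}
Let $I$ be a nonempty set of integers $n\geq 6$. The following are equivalent:
\begin{itemize}
\item[(I)] $\{\varphi_n\mid n\in I\}$ has a $\lambda$-like model;
\item[(II)] some $\lambda$-colouring is $n$-sparse for all $n\in I$.
\end{itemize}
If the colouring in (II) maps into $\mu$, then the model in (I) can be taken to be an expansion of $\langle\lambda,<\rangle$ with $c=\mu$.
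\end{lemma}

\begin{proof}
Let $\mathcal{M}$ be as in (I), and let $\langle a_\xi\mid\xi<\theta\rangle$ be increasing and cofinal in $\mathcal{M}$. For $y\in M$ and $\xi<\zeta<\theta$, put $g(y,\{\xi,\zeta\})=G(y,a_\xi,a_\zeta)$. Up to a renaming of its indices and values, $g$ is a $\lambda$-colouring. Given $y\neq y'$, let $D$ be the set of nonzero $\eta<\theta$ such that for every $\xi<\eta$ there is $d$ with $R(y,y',d)$ and $a_\xi<d\leq a_\eta$. By (ii), $D$ contains a club. If $D$ separates $\vec\xi$, then there are $d_i$ with $R(y,y',d_i)$ and
\[
d_1\leq a_{\xi_1}<d_2\leq a_{\xi_2}<\cdots<d_n\leq a_{\xi_n}.
\]
So (iii) shows that $D$ is a witness to $n$-sparseness for every $n\in I$.

Conversely, let $g:\lambda\times[\theta]^2\to\mu$ be as in (II), with witnesses $D(y,y')$ that work for all $n\in I$. Let $\rho:\lambda\to\theta$ be nondecreasing and onto. Put $c=\mu$. Put $G(y,x,z)=g(y,\{\rho(x),\rho(z)\})$ if $\rho(x)\neq\rho(z)$, and $G(y,x,z)=0$ otherwise. Let $R(y,y',d)$ hold when $y\neq y'$ and $d=\min\rho^{-1}(\eta)$ for some $\eta\in D(y,y')$. Then (i) and (ii) hold. A counterexample to (iii) would be mapped by $\rho$ to a sequence that is separated by $D(y,y')$ and on whose edges $g(y,\cdot)$ and $g(y',\cdot)$ agree.
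\end{proof}

If every finite set of patterns can be omitted but the whole sequence cannot, then the standard integers can be recognised.

\begin{lemma} \label{Th:Characterisation}
Suppose that for every $n\geq 6$ there is an $n$-sparse $\lambda$-colouring with values in $\omega$, and that no $\lambda$-colouring is $n$-sparse for all $n\geq 6$. Then a sentence of $\LQ{\lambda}$ characterises $\langle\omega,<\rangle$.
\end{lemma}

\begin{proof}
We use $<$, constants $o$ and $c$, and symbols $G_k$, $R_k$ and $P_k$, where the subscript $k$ is an extra argument. Write $U$ for the set of predecessors of $o$. For fixed $k\in U$ and $y\neq y'$, we use the abbreviations
\begin{align*}
x\rightarrow z &\quad\text{for}\quad \exists d\,(R_k(y,y',d)\land x<d\leq z)\land G_k(y,x,z)=G_k(y',x,z),\\
T(x_1,x_2,x_3) &\quad\text{for}\quad (x_1\rightarrow x_2)\land(x_2\rightarrow x_3)\land(x_1\rightarrow x_3),\\
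P(j,x) &\quad\text{for}\quad P_k(y,y',j,x).
\end{align*}
Let $\sigma$ be the conjunction of $\mathsf{Like}$ and the following first-order assertions. The set $U$ has a least element $0$, and every $j\in U$ has an immediate successor $j+1\in U$. For every $k\in U$, the symbols $c,G_k,R_k$ satisfy (i) and (ii). Finally, for all $k,j\in U$ and $y\neq y'$:
\begin{itemize}
\item[(1)] if $T(x_1,x_2,x_3)$, and $R_k(y,y',d)$ for some $d\leq x_1$, then $P(0,x_3)$;
\item[(2)] if $P(j,x)$ and $x\rightarrow z$, then $P(j+1,z)$;
\item[(3)] if $0<j\leq k$ and $P(j,x)$, then there are no $z,z'$ with $T(x,z,z')$.
\end{itemize}

We first build a model of $\sigma$ on $\langle\lambda,<\rangle$ with $o=c=\omega$. For each $k<\omega$, a finite product of the given colourings has countably many values and is $n$-sparse for $6\leq n\leq k+6$. Lemma \ref{Th:Translation} turns this product into $G_k$ and $R_k$ that satisfy $\varphi_n$ for these $n$. Let $P_k$ be the least relation that satisfies (1) and (2). A failure of (3) would give a triangle, a path of $j$ edges and a second triangle, contrary to $\varphi_{j+5}$.

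Now let $\mathcal{M}\models\sigma$, and suppose that $U$ does not have order type $\omega$. Then some $k\in U$ is greater than all of $0,1,2,\ldots$. For $n\geq 6$, suppose that $y,y'$ and $x_1,\ldots,x_n$ come from a counterexample to (iii) for $G_k$ and $R_k$. By (1) and (2), $P(n-5,x_{n-2})$ holds. Since $T(x_{n-2},x_{n-1},x_n)$ also holds, this contradicts (3). Therefore $\langle M,<,c,G_k,R_k\rangle$ satisfies every $\varphi_n$. By Lemma \ref{Th:Translation}, some $\lambda$-colouring is $n$-sparse for all $n\geq 6$, which is a contradiction.
\end{proof}

\section{Adding sparse colourings} \label{Sec:Forcing}

In this section and the next, the ground model satisfies $\mathsf{V=L}$. Fix a function $h$ as in Lemma \ref{Th:NonReflection} and a set $S$ of integers $n\geq 6$. We define a forcing that adds an $n$-sparse colouring for each $n\in S$.

A {\bf marker} is a pair $(\eta,X)$ with $\eta<\theta$, $X\subseteq\Lambda$ and $|X|\leq\nu$. Its {\bf level} is $\eta$ and its {\bf weight} is
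\[
w(X)=\sup\{h(\beta)\mid\beta<\Lambda\text{ and }\beta=\sup(X\cap\beta)\}.
\]
There are at most $\nu$ such ordinals $\beta$, so $w(X)<\theta$. The marker is a promise that $\eta$ will belong to the witness for every pair of elements of $X$.

\begin{definition}
A {\bf precondition} is a pair $p=(f_p,s_p)$, where $f_p$ is a partial function of size less than $\nu$ from $S\times\Lambda\times[\theta]^2$ to $\nu$, and $s_p$ is a set of fewer than $\nu$ markers such that
\begin{equation} \label{eq:Weight}
\text{if }(\eta,X),(\zeta,Y)\in s_p\text{ and }\eta<\zeta,\text{ then }w(X)<\zeta.
\end{equation}
Write $D_p(\alpha,\beta)=\{\eta\mid\alpha,\beta\in X\text{ for some }(\eta,X)\in s_p\}$. A {\bf violation} in $p$ is a tuple $(n,\alpha,\beta,\vec\xi\,)$ such that
\begin{itemize}
\item $n\in S$ and $\alpha,\beta$ are distinct elements of $\Lambda$;
\item $\vec\xi$ has length $n$ and is separated by $D_p(\alpha,\beta)$;
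\item for every edge $e$ of $\vec\xi$, the values $f_p(n,\alpha,e)$ and $f_p(n,\beta,e)$ are defined and equal.
\end{itemize}
The forcing $\PP=\PP_S$ consists of the preconditions that have no violations. A condition $q$ extends $p$ if $f_p\subseteq f_q$ and $s_p\subseteq s_q$.
\end{definition}

We write $p\cup q$ for $(f_p\cup f_q,s_p\cup s_q)$, and $p+t$ for $(f_p,s_p\cup t)$ when $t$ is a set of markers, omitting braces around a single marker. Two conditions $p$ and $q$ are compatible if and only if $p\cup q$ is a condition.

If $(n,\alpha,e)\in\dom(f_p)$, then $\alpha$ is an {\bf index} of $p$ and the elements of $e$ are {\bf vertices} of $p$. Let $A_p$ be the set of indices and $V_p$ the set of vertices. Let $O_p\subseteq\theta$ consist of the vertices together with the levels and weights of the markers in $s_p$. The {\bf support} of $p$ is the union of $A_p$ and the sets $X$ that occur in $s_p$.

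If $\pi$ is an injection into $\Lambda$ that is defined on the support of $r$, then $\pi r$ is obtained from $r$ by replacing each index $\alpha$ with $\pi(\alpha)$ and each marker $(\eta,X)$ with $(\eta,\pi[X])$. Vertices, levels and the values of $f_r$ are not moved.

\begin{lemma} \label{Th:Twins}
Let $Z,Z'\subseteq\Lambda$, and let $\pi:Z\to Z'$ be a bijection that is the identity on $Z\cap Z'$. Let $r$ be a condition whose support is contained in $Z$, such that $w(\pi[X])=w(X)$ for all $(\eta,X)\in s_r$. Let $t$ be a set of markers such that $q=r+t$ is a condition and
\[
\alpha\in Y\iff\pi(\alpha)\in Y\qquad\text{for all }\alpha\in Z\text{ and }(\eta,Y)\in t.
\]
Then $q\cup\pi r$ is a precondition. If $(n,\alpha,\beta,\vec\xi\,)$ is a violation in it, then $\vec\xi$ is separated by the levels of the markers in $t$, and for every edge $e$ of $\vec\xi$ there is $\gamma$ with $(n,\gamma,e)\in\dom(f_r)$.
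\end{lemma}

\begin{proof}
The functions $f_r$ and $f_{\pi r}$ have the same restriction to indices in $Z\cap Z'$, so their union is a function. The pairs consisting of the level and the weight of a marker are the same for $q\cup\pi r$ as for $q$, so (\ref{eq:Weight}) holds. Note also that an element of $Z\cap Z'$ belongs to a set $X\subseteq Z$ if and only if it belongs to $\pi[X]$.

Let $(n,\alpha,\beta,\vec\xi\,)$ be a violation in $q\cup\pi r$. If $\alpha,\beta\in Z$, then these observations show that it is a violation in $q$. If $\alpha,\beta\in Z'$, then they show, together with the hypothesis on $t$, that $(n,\pi^{-1}(\alpha),\pi^{-1}(\beta),\vec\xi\,)$ is a violation in $q$. So one of $\alpha,\beta$ lies in $Z\setminus Z'$ and the other lies in $Z'\setminus Z$. No marker of $r$ or of $\pi r$ contains both, and so all the separators come from $t$. The last assertion holds because $\pi r$ is obtained without moving vertices.
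\end{proof}

\begin{corollary} \label{Th:ChainCondition}
$\PP$ is ${<}\nu$-closed, has the $\theta^+$-chain condition and has cardinality $\Lambda$.
\end{corollary}

\begin{proof}
Every failure of (\ref{eq:Weight}), and every violation, involves only finitely many markers and values. So the union of a chain of fewer than $\nu$ conditions is a condition. By $\mathsf{GCH}$, $\Lambda^\nu=\Lambda$, and so $|\PP|=\Lambda$.

Consider $\theta^+$ conditions. Since $\theta^\nu=\theta$, we may assume that their supports form a $\Delta$-system. Enumerate each support without repetitions by an ordinal that is at most $\nu$. For each condition, record the length of the enumeration, the position of each element of the root, the condition with each element of its support replaced by its position, and the weight of each marker. There are at most $\theta$ possible records. Two conditions with the same record have the form $r$ and $\pi r$, where $\pi$ is as in Lemma \ref{Th:Twins}. That lemma, with $t=\emptyset$, shows that they are compatible.
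\end{proof}

Fix a sufficiently large regular cardinal $\chi$. All names below are taken from $H(\chi)$. Call $N\prec\langle H(\chi),\in\rangle$ {\bf suitable} if $|N|=\nu$, $\nu\subseteq N$, $N$ is closed under sequences of length less than $\nu$, and $\nu,\Lambda,h,S,\PP\in N$. Since $\nu^{<\nu}=\nu$, every element of $H(\chi)$ belongs to a suitable model. If $N$ is suitable, then every element of $N$ of size at most $\nu$ is a subset of $N$, and $\delta_N=N\cap\theta$ is an ordinal of cofinality $\nu$. Put
\[
\mk(N)=(\delta_N,N\cap\Lambda).
\]

\begin{lemma} \label{Th:AddingMarkers}
Let $N$ be suitable and let $q\in\PP$.
\begin{itemize}
\item[(1)] If $q\in N$, then $q+\mk(N)\in\PP$.
\item[(2)] If $\mk(N)\in s_q$, and $K\in N$ is suitable with $O_q\cap\delta_N\in K$, then $q+\mk(K)\in\PP$.
\end{itemize}
\end{lemma}

\begin{proof}
In (1), $O_q\subseteq\delta_N$. So (\ref{eq:Weight}) is preserved, and $\delta_N$ is too large to be a separator in a violation.

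In (2), a marker of $q$ with level below $\delta_N$ has weight below $\delta_N$, by (\ref{eq:Weight}). So its level and weight are both below $\delta_K$. Every other marker of $q$ has level at least $\delta_N$, which exceeds both $\delta_K$ and $w(K\cap\Lambda)$. Thus (\ref{eq:Weight}) is preserved. A new violation $(n,\alpha,\beta,\vec\xi\,)$ must have $\alpha,\beta\in K\subseteq N$ and must use $\delta_K$ as a separator. There are no vertices of $q$ in the interval $[\delta_K,\delta_N)$, so this separator can be replaced with $\delta_N\in D_q(\alpha,\beta)$. This gives a violation in $q$, which is impossible.
\end{proof}

The next lemma says that a condition containing $\mk(N)$ is $N$-generic. It is the reason for the restriction on weights.

\begin{lemma} \label{Th:Generic}
Let $N$ be suitable, let $q\in\PP$ with $\mk(N)\in s_q$, and let $\mathcal{A}\in N$ be a maximal antichain of $\PP$. Then $q$ is compatible with a member of $\mathcal{A}\cap N$.
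\end{lemma}

\begin{proof}
Write $\delta=\delta_N$. Let $E\in N$ be the set of conditions that extend a member of $\mathcal{A}$. By extending $q$, we may assume that $q\in E$. It is enough to find $r\in E\cap N$ such that $q\cup r$ is a condition.

A {\bf copy} of $q$ consists of an injection $\alpha\mapsto\alpha'$ from $A_q$ to $\Lambda$, a strictly increasing map $\xi\mapsto\xi'$ from $O_q$ to $\theta$, and an assignment of a set $X'\subseteq\Lambda$ to each set $X$ that occurs in $s_q$, subject to the following requirements:
\begin{itemize}
\item the first map is the identity on $A_q\cap N$, and the second is the identity on $O_q\cap N$;
\item $\alpha\in X$ if and only if $\alpha'\in X'$, for all $\alpha\in A_q$ and all $X$ that occur in $s_q$;
\item applying the three maps to the indices, the vertices and levels, and the sets of $q$, respectively, produces a member of $E$.
\end{itemize}
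The identity maps form a copy. Enumerate the three domains by ordinals below $\nu$, and regard a copy as a triple of sequences. The requirements then depend on $q$ only through its diagram with respect to these enumerations and through the values that must be fixed. These data belong to $N$, because $N$ is closed under sequences of length less than $\nu$. Therefore the set of copies belongs to $N$.

\medskip\noindent
{\it Choosing a copy.} Let $\langle\alpha_i\mid i\in J\rangle$ be the part of the enumeration of $A_q$ that lies outside $N$. Let $\alpha_i^*$ be the least ordinal in $N$ above $\alpha_i$, which exists because $\Lambda\in N$. Since $N\cap\alpha_i^*\subseteq\alpha_i$, the cofinality of $\alpha_i^*$ is at least $\theta$. The sequence $\langle\alpha_i^*\mid i\in J\rangle$ belongs to $N$.

For every $b\in\prod_{i\in J}\alpha_i^*$, there is a copy with $b(i)<\alpha_i'<\alpha_i^*$ for all $i\in J$. Indeed, the identity copy shows this when $b\in N$, and the general case follows by elementarity. So $N$ contains a $\theta$-sequence of copies along which the images $\langle\alpha_i^\tau\mid\tau<\theta\rangle$ of each $\alpha_i$ are strictly increasing.

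Fix $i\in J$ and put $\beta_i=\sup_{\tau<\delta}\alpha_i^\tau$. The club given by Lemma \ref{Th:NonReflection} can be chosen in $N$, so it contains $\delta$, and $h(\beta_i)=\delta$. If $(\eta,X)\in s_q$ and $\eta<\delta$, then $w(X)<\delta$ by (\ref{eq:Weight}), and hence $X\cap\beta_i$ is bounded in $\beta_i$. So $\alpha_i^\tau\notin X$ for all sufficiently large $\tau<\delta$. There are fewer than $\nu=\cf(\delta)$ pairs $(i,X)$, so a single $\tau<\delta$ works for all of them.

Use the $\tau$-th copy, which belongs to $N$, and let $r\in E\cap N$ be the condition that it produces. The support of $r$ and the set $O_r$ are subsets of $N$. The choice of the copy gives three facts.
\begin{itemize}
\item[(A)] If $(\eta,X)\in s_q$ and $\eta<\delta$, then $X$ is disjoint from $A_r\setminus A_q$.
\item[(B)] If $\xi\in O_q\setminus N$, then $\xi'$ is below $\delta$ and above every element of $O_q\cap N$.
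\item[(C)] If $(n,\alpha,e)\in\dom(f_q)$ with $\alpha\in N$ and $e\subseteq N$, then $f_r$ takes the same value at $(n,\alpha,e)$. If $(n,\alpha,e)\in\dom(f_r)$ with $\alpha\in A_q$ and $e\subseteq V_q$, then $f_q$ takes the same value at $(n,\alpha,e)$.
\end{itemize}

\noindent
{\it The union is a precondition.} By (C), $f_q\cup f_r$ is a function. To check (\ref{eq:Weight}), consider $(\eta,X)\in s_q$ and $(\zeta',Y')\in s_r$, where $(\zeta,Y)\in s_q$. Suppose that $\eta<\zeta'$. Then $\eta<\delta$, so $\eta'=\eta$ and $\eta<\zeta$. Hence $w(X)$ is below both $\delta$ and $\zeta$, and so $w(X)=w(X)'<\zeta'$. Suppose instead that $\zeta'<\eta$. If $\eta\geq\delta$, then $w(Y')<\delta\leq\eta$. If $\eta<\delta$, then $\eta$ is the level of a marker of $r$, and $w(Y')<\eta$ because $r$ is a condition.

\medskip\noindent
{\it The union has no violations.} Suppose that $(n,\alpha,\beta,\vec\xi\,)$ is a violation in $q\cup r$. Up to exchanging $\alpha$ and $\beta$, there are three cases.

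{\it Case 1: $\alpha\notin A_q$.} The values at $\alpha$ come from $f_r$, so the entries of $\vec\xi$, and hence the separators, are below $\delta$. By (A), the separators come from markers of $r$. In particular $\beta\in N$. By (C), the values at $\beta$ are also values of $f_r$. So we have a violation in $r$.

{\it Case 2: $\alpha,\beta\in A_q$ and $\alpha\notin N$.} Since $\alpha$ is not in the support of $r$, the values at $\alpha$ and all the separators come from $q$. In particular, the entries of $\vec\xi$ lie in $V_q$. By (C), the values at $\beta$ are also values of $f_q$. So we have a violation in $q$.

{\it Case 3: $\alpha,\beta\in A_q\cap N$.} In this case $\delta\in D_q(\alpha,\beta)$ and
\[
D_r(\alpha,\beta)=\{\eta'\mid\eta\in D_q(\alpha,\beta)\}.
\]
By (B), the sets $V_q\cap N$, $V_r\setminus V_q$ and $V_q\setminus N$ lie one after another in $\theta$. If $\vec\xi$ met both of the last two sets, then two consecutive entries would form an edge that is contained in neither $V_q$ nor $V_r$. This is impossible. So either all entries of $\vec\xi$ lie in $V_r$, or all of them lie in $V_q$.

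If they lie in $V_r$, then the separators are below $\delta$ and so belong to $D_r(\alpha,\beta)$. By (C), we have a violation in $r$. If they lie in $V_q$, then (B) shows that any separator outside $D_q(\alpha,\beta)$ is below $\delta$ and above $V_q\cap N$. Such a separator can be replaced with $\delta$. By (C), we have a violation in $q$.

Each case is contradictory, so $q\cup r$ is a condition.
\end{proof}

\begin{corollary} \label{Th:Bounding}
Let $N$ be suitable and let $q\in\PP$ with $\mk(N)\in s_q$. If $\dot\zeta\in N$ is a name for an ordinal below $\theta$, then $q\Vdash\dot\zeta<\delta_N$.
\end{corollary}

\begin{proof}
Choose in $N$ a maximal antichain of conditions that decide $\dot\zeta$. By Lemma \ref{Th:Generic}, every extension of $q$ is compatible with a member of this antichain that belongs to $N$. The value decided by that member is in $N$.
\end{proof}

\begin{theorem} \label{Th:Added}
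$\PP$ preserves cofinalities. In the extension, for every $n\in S$ and every singular cardinal $\lambda<\Lambda$ of cofinality $\theta$, there is an $n$-sparse $\lambda$-colouring with values in $\nu$.
\end{theorem}

\begin{proof}
By Corollary \ref{Th:ChainCondition}, every regular cardinal other than $\theta$ remains regular. Let $p\in\PP$ and let $\dot F$ be a name for a function from $\nu$ to $\theta$. Choose a suitable $N$ that contains $p$ and $\dot F$. By Lemma \ref{Th:AddingMarkers}(1) and Corollary \ref{Th:Bounding}, $p+\mk(N)$ is a condition that forces the range of $\dot F$ to be contained in $\delta_N$. So $\theta$ also remains regular.

Any missing triple $(n,\alpha,e)$ can be added to $\dom(f_p)$ by giving it a value that is not in the range of $f_p$. A marker $(\eta,\{\alpha,\beta\})$ can be added to $p$ whenever $\eta$ is above $O_p$. So, if $\mathcal{G}$ is a generic filter, then $f=\bigcup_{p\in\mathcal{G}}f_p$ is total, and each set $D(\alpha,\beta)=\bigcup_{p\in\mathcal{G}}D_p(\alpha,\beta)$ is unbounded in $\theta$. For $n\in S$, these sets witness that $(\alpha,e)\mapsto f(n,\alpha,e)$, restricted to $\alpha<\lambda$, is $n$-sparse. Indeed, a counterexample would involve only finitely many values and markers, so it would be a violation in some member of $\mathcal{G}$.
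\end{proof}

\section{The colourings that are not added} \label{Sec:NotAdded}

Given a name for a colouring, we now force two of its indices to agree on a separated copy of $H_m$. We decide the colours at one index, and transfer these decisions to the other index by an isomorphism. The decisions are made from the top of $H_m$ downwards. This order ensures that the transfer creates no agreement on a separated copy of any other $H_n$.

\begin{theorem} \label{Th:NotAdded}
Let $\lambda<\Lambda$ be a singular cardinal of cofinality $\theta$, and let $I$ be a set of integers $n\geq 6$. Suppose that either $I\not\subseteq S$, or $\nu=\omega$ and $I$ is infinite. Then $\PP$ forces that no $\lambda$-colouring is $n$-sparse for all $n\in I$.
\end{theorem}

\begin{proof}
Suppose that $p$ forces that $\dot g:\lambda\times[\theta]^2\to\mu$ is $n$-sparse for all $n\in I$, where $\theta\leq\mu<\lambda$. We may assume that every condition forces $\dot g$ to be a function from $\lambda\times[\theta]^2$ to $\mu$. For $a<\lambda$ and finite $u\subseteq\theta$, fix a maximal antichain $\mathcal{A}(a,u)$ of conditions that decide $\dot g(a,e)$ for all $e\in[u]^2$. Each of these antichains has size at most $\theta$.

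\medskip\noindent
{\it Step 1: two indices.} Let $\kappa=(\mu^\theta)^+$. By $\mathsf{GCH}$, $\kappa<\lambda$. For each $a<\kappa$, choose $M_a\prec H(\chi)$ of size $\theta$ with
\[
\theta\cup\{a,p,\dot g,\mathcal{A},\mu,\nu,\Lambda,h,S,\PP\}\subseteq M_a,
\]
and enumerate $M_a$ without repetitions in order type $\theta$. There are $\kappa$ of these models that form a $\Delta$-system. For each of them, record the membership relation on positions in the enumeration, the position of each element of the root, the position of $a$, and the set $M_a\cap\mu$. There are at most $\mu^\theta$ possible records. So there are $a\neq b$ and an isomorphism $\pi:M_a\to M_b$ such that $\pi(a)=b$, $\pi$ is the identity on $M_a\cap M_b$, and $M_a\cap\mu=M_b\cap\mu$.

Let $Z=M_a\cap\Lambda$ and $Z'=M_b\cap\Lambda$. If $r\in\PP\cap M_a$, then the support of $r$ is contained in $Z$, and $\pi(r)$ is the condition $\pi r$ defined before Lemma \ref{Th:Twins}. Since $\pi$ fixes $h$ and every ordinal below $\theta$, it preserves weights. If $r$ decides $\dot g(a,e)$, then the value belongs to $M_a\cap\mu$ and so is fixed by $\pi$. Therefore, for $r\in\PP\cap M_a$,
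\begin{equation} \label{eq:Transfer}
r\Vdash\dot g(a,e)=c\quad\text{implies}\quad\pi r\Vdash\dot g(b,e)=c.
\end{equation}
Note also that $\mathcal{A}(a,u)\subseteq M_a$ for every finite $u\subseteq\theta$.

For $n\in I$, let $\dot D_n$ be a name for an unbounded subset of $\theta$ that $p$ forces to witness the $n$-sparseness of $\dot g$ for the pair $a,b$.

\medskip\noindent
{\it Step 2: a supply of models.} Let $\mathcal{E}_0$ be the set of suitable models that contain $p$, $a$, $\pi$, $\mathcal{A}$ and $\langle\dot D_n\mid n\in I\rangle$. Let $\mathcal{E}_{k+1}$ be the set of $N\in\mathcal{E}_0$ such that every element of $N$ belongs to a member of $\mathcal{E}_k\cap N$. The union of an $\in$-chain of suitable models of length $\nu$ is suitable. By taking such unions, we see by induction on $k$ that every element of $H(\chi)$ belongs to a member of $\mathcal{E}_k$. The same holds for $\mathcal{E}_\omega=\bigcap_{k<\omega}\mathcal{E}_k$, as one sees by using a chain that meets every $\mathcal{E}_k$ cofinally often.

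\medskip\noindent
{\it Step 3: the top triangle and the choice of $m$.} Choose $K_1\in K_2\in K_3$ in $\mathcal{E}_\omega$. By Lemma \ref{Th:AddingMarkers}(1), the markers of these three models can be added to $p$ in turn. Choose
\[
r_{\mathrm{top}}\in\mathcal{A}(a,\{\delta_{K_1},\delta_{K_2},\delta_{K_3}\})
\]
compatible with the resulting condition, and let $q_{\mathrm{top}}$ be the union of the two. Now choose $m\in I$ such that
\begin{equation} \label{eq:Fresh}
\text{no triple in }\dom(f_{r_{\mathrm{top}}})\text{ has first coordinate }m.
\end{equation}
If $I\not\subseteq S$, then any $m\in I\setminus S$ will do. Otherwise $m$ exists because $f_{r_{\mathrm{top}}}$ is finite and $I$ is infinite.

Put $N_{m-2}=K_1$, $N_{m-1}=K_2$, $N_m=K_3$, $r_{m-2}=r_{\mathrm{top}}$ and $q_{m-2}=q_{\mathrm{top}}$. We write $\delta_i$ for $\delta_{N_i}$. Define intervals of integers by
\[
B_1=\{1,2,3\},\qquad B_i=\{i,i+1\}\ \ (2\leq i\leq m-3),\qquad B_{m-2}=\{m-2,m-1,m\}.
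\]
The edges of $H_m$ are exactly the two-element subsets of these intervals.

\medskip\noindent
{\it Step 4: the remaining edges.} For $i=m-3,m-4,\ldots,1$, in this order, we define $N_i$, $r_i$ and $q_i$. The set $O_{q_{i+1}}\cap\delta_{i+1}$ belongs to $N_{i+1}$, and $N_{i+1}\in\mathcal{E}_{i+1}$. So we can choose $N_i\in\mathcal{E}_i\cap N_{i+1}$ with
\begin{equation} \label{eq:Below}
O_{q_{i+1}}\cap\delta_{i+1}\in N_i.
\end{equation}
By Lemma \ref{Th:AddingMarkers}(2), $q_{i+1}+\mk(N_i)$ is a condition. Let $k=\max(B_i)+1$. This condition contains $\mk(N_k)$, and the antichain $\mathcal{A}(a,\{\delta_j\mid j\in B_i\})$ belongs to $N_k$. By Lemma \ref{Th:Generic}, this antichain has a member $r_i\in N_k$ such that
\[
q_i=(q_{i+1}+\mk(N_i))\cup r_i
\]
is a condition. This completes the recursion.

Put $r=p\cup r_1\cup\cdots\cup r_{m-2}$ and $t=\{\mk(N_1),\ldots,\mk(N_m)\}$. Then $r\in M_a$ and $q_1=r+t$. For $\xi<\theta$, let $\ell(\xi)$ be the number of $j\in\{1,\ldots,m\}$ with $\delta_j\leq\xi$. Every vertex of $p$ has $\ell$-value $0$, because $p\in N_1$. We claim that, for $1\leq i\leq m-2$,
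\begin{equation} \label{eq:Local}
\ell(\xi)\in B_i\cup\{0\}\qquad\text{for every vertex }\xi\text{ of }r_i.
\end{equation}
The inequality $\ell(\xi)\leq\max(B_i)$ is trivial for $i=m-2$. For $i<m-2$ it holds because $r_i\in N_{\max(B_i)+1}$. If $\ell(\xi)<i$, then $\xi<\delta_i$, and successive applications of (\ref{eq:Below}) give $\xi<\delta_{i-1},\ldots,\xi<\delta_1$. This proves (\ref{eq:Local}).

\medskip\noindent
{\it Step 5: the transfer.} We show that $q^*=q_1\cup\pi r$ is a condition. Since $\pi\in N_j$, an element $\gamma$ of $Z$ belongs to $N_j$ if and only if $\pi(\gamma)$ does. So Lemma \ref{Th:Twins} applies, and $q^*$ is a precondition.

Suppose that $(n,\alpha,\beta,\vec\xi\,)$ is a violation in $q^*$. By Lemma \ref{Th:Twins}, $\vec\xi$ is separated by $\{\delta_1,\ldots,\delta_m\}$. So $j\mapsto\ell(\xi_j)$ is a strictly increasing map from $\{1,\ldots,n\}$ to $\{1,\ldots,m\}$. By the same lemma, every edge of $\vec\xi$ occurs in a triple in $\dom(f_r)$ with first coordinate $n$. It follows from (\ref{eq:Local}) that the map sends the edges of $H_n$ to edges of $H_m$. By Lemma \ref{Th:Antichain}, $n=m$, and so $\ell(\xi_m)=m$. By (\ref{eq:Local}) again, a triple in $\dom(f_r)$ that contains the edge $\{\xi_{m-1},\xi_m\}$ must come from $r_{m-2}=r_{\mathrm{top}}$. This contradicts (\ref{eq:Fresh}). So $q^*$ is a condition.

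By the choice of the $r_i$ and by (\ref{eq:Transfer}), $q^*$ forces that $\dot g(a,e)=\dot g(b,e)$ for every edge $e$ of $\langle\delta_1,\ldots,\delta_m\rangle$. For each $j$ and each $\xi<\delta_j$, the model $N_j$ contains a name for the least element of $\dot D_m$ above $\xi$. By Corollary \ref{Th:Bounding}, $q^*$ forces that every $\delta_j$ is a limit point of $\dot D_m$. Therefore $q^*$ forces that $\dot D_m$ separates $\langle\delta_1,\ldots,\delta_m\rangle$. Since $q^*$ extends $p$, this contradicts the choice of $\dot D_m$.
\end{proof}

\section{Completeness and compactness in the extension} \label{Sec:Conclusion}

We can now determine which of the sentences $\varphi_n$ have $\lambda$-like models.

\begin{theorem} \label{Th:Spectrum}
Assume $\mathsf{V=L}$, and let $S$ be a set of integers $n\geq 6$. In any generic extension by $\PP_S$, for every singular cardinal $\lambda<\Lambda$ of cofinality $\theta$ and every $n\geq 6$, the sentence $\varphi_n$ has a $\lambda$-like model if and only if $n\in S$.
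\end{theorem}

\begin{proof}
Apply Lemma \ref{Th:Translation} with $I=\{n\}$. The required colouring exists when $n\in S$ by Theorem \ref{Th:Added}, and does not exist when $n\notin S$ by Theorem \ref{Th:NotAdded}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Main}]
If $\nu=\omega$, let $S=\{n\mid n\geq 6\}$. If $\nu>\omega$, choose $S$ so that $\{n\geq 6\mid n\notin S\}$ is not recursively enumerable. Force with $\PP_S$. Cofinalities are preserved by Theorem \ref{Th:Added}. Work in the extension, and let $\lambda$ be a singular cardinal of cofinality $\theta$. Since $\Lambda$ is regular, $\lambda\neq\Lambda$.

Suppose that $\lambda>\Lambda$. The ground model satisfies $\mathsf{GCH}$ and the forcing has size $\Lambda$, so $\lambda$ is a strong limit cardinal. Thus (I) implies (II), and (II) implies (III) by Theorem \ref{Th:Keisler}. It remains to assume that $\lambda<\Lambda$, and to prove (a), (b) and the failure of (III).

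Let $\nu=\omega$. By Theorem \ref{Th:Added}, and Theorem \ref{Th:NotAdded} with $I=S$, the hypotheses of Lemma \ref{Th:Characterisation} hold. Let $\sigma$ characterise $\langle\omega,<\rangle$. Add a constant $k$, and consider $\sigma$ together with $k<o$ and the sentences ``$k$ has at least $j$ predecessors'' for $j<\omega$. This theory is finitely satisfiable and has no model, so countable compactness fails. Next, let $\sigma'$ be the conjunction of $\sigma$ with the recursion equations for new operations $+$ and $\cdot$ on the set $U$ of predecessors of $o$. If $\psi(X)$ is an arithmetical formula whose only free variable is the set variable $X$, then $\forall X\,\psi(X)$ is true if and only if $\sigma'\Rightarrow\psi^U(X)$ is valid, where $X$ is read as a new unary predicate. So the set of valid sentences is $\Pi^1_1$-hard, and (III) fails.

Let $\nu>\omega$. By Theorem \ref{Th:Spectrum}, the sentence $\mathsf{Like}\Rightarrow\neg\varphi_n$ is valid if and only if $n\notin S$. So (III) fails. The forcing adds no countable sequences of ordinals, and therefore $\mu^{\aleph_0}\leq\mu^+<\lambda$ for every infinite cardinal $\mu<\lambda$. By Theorem \ref{Th:Fuhrken}, $\LQ{\lambda}$ is countably compact.
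\end{proof}

Under $\mathsf{V=L}$ every singular cardinal is a strong limit. Combining Theorem \ref{Th:Keisler} with Theorem \ref{Th:Main}, for $\nu=\aleph_{k-1}$ and $\Lambda=\aleph_{\omega_k+1}$, gives the following.

\begin{corollary}
If $\mathsf{ZFC}$ is consistent, then the countable compactness of $\LQ{\aleph_{\omega_1}}$ is independent of $\mathsf{ZFC}$. So is the recursive axiomatisability of $\LQ{\aleph_{\omega_k}}$, for each integer $k\geq 1$. \qed
\end{corollary}

\section{Questions}

The failure of compactness was obtained in Step 3 of the proof of Theorem \ref{Th:NotAdded}, which uses the finiteness of conditions. Theorem \ref{Th:Fuhrken} shows that no countably closed forcing over $\mathsf{L}$ that preserves cofinalities can give such a failure.

\begin{question}
Is it consistent that $\LQ{\aleph_{\omega_2}}$ is not countably compact?
\end{question}

Our proof that cardinals are preserved requires the cofinality of $\lambda$ to be the successor of a regular cardinal.

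\begin{question}
Can $\LQ{\lambda}$ fail to be recursively axiomatisable when $\lambda$ is singular and $\cf(\lambda)$ is weakly inaccessible, or is the successor of a singular cardinal?
\end{question}

\begin{thebibliography}{Mos57}

\bibitem[Asp17]{asp17} D. Asper\'{o}. Adding many Baumgartner clubs. {\it Archive for Mathematical Logic}, 56:797--810, 2017.

\bibitem[Cha65]{cha65} C. C. Chang. A note on the two cardinal problem. {\it Proceedings of the American Mathematical Society}, 16:1148--1155, 1965.

\bibitem[DS95]{ds95} M. D\v{z}amonja and S. Shelah. On squares, outside guessing of clubs and $I_{<f}[\lambda]$. {\it Fundamenta Mathematicae}, 148:165--198, 1995.

\bibitem[Fuh64]{fuh64} G. Fuhrken. Skolem-type normal forms for first-order languages with a generalized quantifier. {\it Fundamenta Mathematicae}, 54:291--302, 1964.

\bibitem[Fuh65]{fuh65} G. Fuhrken. Languages with added quantifier ``there exist at least $\aleph_\alpha$''. In {\it The Theory of Models}, pages 121--131. North-Holland, 1965.

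\bibitem[Jen72]{jen72} R. B. Jensen. The fine structure of the constructible hierarchy. {\it Annals of Mathematical Logic}, 4:229--308, 1972.

\bibitem[Kei68]{kei68} H. J. Keisler. Models with orderings. In {\it Logic, Methodology and Philosophy of Science III}, pages 35--62. North-Holland, 1968.

\bibitem[Ken22]{ken22} J. Kennedy. Cardinality quantifiers. Message to the FOM mailing list, 11 January 2022. \texttt{cs.nyu.edu/pipermail/fom/2022-January/023092.html}.

\bibitem[Mos57]{mos57} A. Mostowski. On a generalization of quantifiers. {\it Fundamenta Mathematicae}, 44:12--36, 1957.

\bibitem[Sch85]{sch85} J. H. Schmerl. Transfer theorems and their applications to logics. In J. Barwise and S. Feferman, editors, {\it Model-Theoretic Logics}, chapter V. Springer, 1985.

\bibitem[She71]{she71} S. Shelah. Two cardinal compactness. {\it Israel Journal of Mathematics}, 9:193--198, 1971.

\bibitem[She77]{she77} S. Shelah. A two-cardinal theorem and a combinatorial theorem. {\it Proceedings of the American Mathematical Society}, 62:134--136, 1977.

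\bibitem[She05]{she05} S. Shelah. The pair $(\aleph_n,\aleph_0)$ may fail $\aleph_0$-compactness. In {\it Logic Colloquium '01}, Lecture Notes in Logic 20, pages 402--433. Association for Symbolic Logic, 2005.

\bibitem[SV06]{sv06} S. Shelah and J. V\"{a}\"{a}n\"{a}nen. Recursive logic frames. {\it Mathematical Logic Quarterly}, 52:151--164, 2006.

\bibitem[Tod84]{tod84} S. Todor\v{c}evi\'{c}. A note on the proper forcing axiom. In {\it Axiomatic Set Theory}, Contemporary Mathematics 31, pages 209--218. American Mathematical Society, 1984.

\bibitem[Vau64]{vau64} R. L. Vaught. The completeness of logic with the added quantifier ``there are uncountably many''. {\it Fundamenta Mathematicae}, 54:303--304, 1964.

\end{thebibliography}

\end{document}
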